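\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\supp}{supp}

\title[Irreducibility of Hall--Littlewood polynomials]{Irreducibility of Hall--Littlewood and Macdonald polynomials: the simply-laced case}
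\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hall--Littlewood polynomials $P_\lambda(t)$ of an irreducible simply-laced root system of rank at least two are irreducible over $\C$ whenever $t$ is not an algebraic integer, apart from three explicit values of $t$ at which the statement fails. It follows that Macdonald polynomials with generic parameters are irreducible, and that the double coset operators are prime elements of the spherical Hecke algebra, for every residue field. The proof reduces the problem to three variables, where we compare the tropical curve of $P_\lambda(t)$ with the restriction of $P_\lambda(t)$ to the line $x_1=tx_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a basic property of \emph{Hall--Littlewood polynomials}, namely whether they factor. Let $\Phi$ be a root system with weight lattice $\Lambda$ and Weyl group $W$. To a dominant weight $\lambda$ and a complex number $t$ one attaches a $W$-invariant element $P_\lambda(t)$ of the group ring $\C[\Lambda]$. It is the Weyl character for $t=0$ and the orbit sum for $t=1$. When $1/t$ is a prime power, it is a multiple of the Satake transform of a double coset in a $p$-adic group. It is also the specialization at $q=0$ of the Macdonald polynomial $P_\lambda(q,t)$. We recall the definition in Section~\ref{sec:HL}, and refer to \cite{Mac95,Mac00,NR03} for background.

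In rank one these are polynomials in a single variable, so they split into linear factors. In higher rank we face the following question.

\begin{problem}\label{problem}
Suppose that $\Phi$ is irreducible of rank at least two. For which $\lambda$ and which parameters are $P_\lambda(t)$ and $P_\lambda(q,t)$ irreducible in $\C[\Lambda]$?
\end{problem}

The case $t=0$ has been studied in depth. Let $n\geq3$, let $\lambda$ be a partition with $\lambda_n=0$, and put $\rho=(n-1,\dots,1,0)$. If $d$ is the greatest common divisor of the entries of $\lambda+\rho$, then the Schur polynomial $s_\lambda(x_1,\dots,x_n)$ is divisible by
\[
s_{(d-1)\rho}=\prod_{i<j}\frac{x_i^d-x_j^d}{x_i-x_j}.
\]
Dvornicich and Zannier \cite{DZ09} proved that the quotient is irreducible or constant. Rajan \cite{Raj14} obtained results of this kind for the Weyl characters of simple Lie algebras. He had shown earlier that a product of nontrivial irreducible characters determines its factors \cite{Raj04}. We know of no previous treatment of Problem~\ref{problem} for general $t$.

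Factorizations are not confined to $t=0$, as the next example shows.

\begin{example}\label{ex:intro}
Take three variables, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials. The cubic
\[
P_{(2,1)}=e_1e_2-(1+t+t^2)e_3
\]
is reducible for $t=0$, for $t=-1$, and when $t$ is a primitive cube root of unity. The conic $P_{(2)}=e_1^2-(1+t)e_2$ degenerates for $t=-1$ and $t=2$. For $t=-1$ every $P_\lambda$ with $\lambda_1>\lambda_2>\lambda_3$ is divisible by $(x_1+x_2)(x_1+x_3)(x_2+x_3)$.

All these values of $t$ are algebraic integers. On the other hand, if $c^3=-2$ and $t=-c-c^{-1}$, then
\begin{equation}\label{eq:exception}
c^2P_{(3)}=(x_1+cx_2+cx_3)(cx_1+x_2+cx_3)(cx_1+cx_2+x_3).
\end{equation}
These three values of $t$ are the roots of $2t^3-6t-5$. This polynomial is irreducible over $\Q$, by Eisenstein's criterion for its reciprocal, so its roots are not algebraic integers.
\end{example}

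\subsection{Main result and methodology}
We show that, in the simply-laced case, \eqref{eq:exception} accounts for the only nonintegral values of $t$ at which a factorization occurs.

\begin{theorem}\label{thm:main}
Let $\Phi$ be of type $A_r$ with $r\geq2$, of type $D_r$ with $r\geq4$, or of type $E_6$, $E_7$ or $E_8$. Suppose that $t\in\C$ is not an algebraic integer and that $2t^3-6t-5\neq0$. Then $P_\lambda(t)$ is irreducible in $\C[\Lambda]$ for every dominant weight $\lambda\neq0$.

Likewise, for $n\geq3$ and every nonzero partition $\lambda$ with $\lambda_n=0$, the polynomial $P_\lambda(x_1,\dots,x_n;t)$ is irreducible in $\C[x_1,\dots,x_n]$.
\end{theorem}

In contrast with the case $t=0$, there is no condition on $\lambda$. The theorem applies to every transcendental $t$, and this gives the irreducibility of Macdonald polynomials with generic parameters (Corollary~\ref{cor:mac}). It also applies to every $t$ whose inverse is a prime power. Hence the double coset operators are prime elements of the spherical Hecke algebra, and a product of such operators determines its factors (Corollary~\ref{cor:hecke}). These arithmetic cases cannot be reached by a genericity argument, which would leave out an unspecified finite set of parameters for each $\lambda$.

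The proof has two parts. In the first we use that the faces of the Newton polytope of $P_\lambda(t)$ carry Hall--Littlewood polynomials of smaller rank. Once the case $A_2$ is known, this shows that the irreducible factors are stable under $W$, and the Pieri rule shows that there is only one of them. Newton polytopes have been a tool for proving irreducibility since Ostrowski \cite{Ost75}, see also \cite{Gao01}, and induction on the rank through leading coefficients is used by Rajan \cite{Raj04,Raj14}.

The second part is the case $A_2$. Since $t$ is not integral, there is a nonarchimedean absolute value with $|t|>1$, and we consider the corresponding tropical curve of $P_\lambda(t)$. This is not enough by itself, because the tropical curve is in general reducible: it contains six lines, coming from the binomials $x_i-tx_j$. The key observation is that on the actual line $x_1=tx_2$ the dominant terms of $P_\lambda(t)$ vanish, and what remains has no zeros above the point where the tropical line meets the rest of the curve. As a result, only one irreducible factor can pass through that point.

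We stress that Theorem~\ref{thm:main} does not answer Problem~\ref{problem} for root systems with two root lengths, or for integral values of $t$; see Remark~\ref{rem:open}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts about Hall--Littlewood polynomials and their faces that we need. In Section~\ref{sec:rank} we state the result for three variables, Theorem~\ref{thm:ranktwo}, and deduce Theorem~\ref{thm:main} from it. Section~\ref{sec:consequences} contains the applications to Macdonald polynomials and Hecke algebras. The proof of Theorem~\ref{thm:ranktwo} uses different tools from the rest of the paper and is given last, in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hall--Littlewood polynomials}\label{sec:HL}
Let $\Phi$ be a simply-laced root system with simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$, where $i$ runs over the vertex set $I$ of the Dynkin diagram. Let $Q\subset\Lambda$ be the root lattice. The rings $\C[Q]\subset\C[\Lambda]$ are Laurent polynomial rings. Their units are the nonzero multiples of the monomials $e^\mu$, and we write $f\sim g$ if $f$ and $g$ differ by a unit.

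Let $\lambda=\sum_ia_i\omega_i$ be dominant, with stabilizer $W_\lambda$, and put $\supp\lambda=\{i:a_i>0\}$. The \emph{Hall--Littlewood polynomial} is
\begin{equation}\label{eq:def}
P_\lambda=P_\lambda(t)=\sum_{w\in W/W_\lambda}w\Bigg(e^\lambda\prod_{\substack{\alpha>0\\ \langle\lambda,\alpha^\vee\rangle>0}}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Bigg).
\end{equation}
It is the orbit sum of $\lambda$ plus a $\Z[t]$-linear combination of orbit sums of dominant weights $\mu<\lambda$; see \cite{Mac00,NR03}. We may therefore write
\[
P_\lambda=e^\lambda p_\lambda,\qquad p_\lambda\in\C[y_i:i\in I],\qquad y_i=e^{-\alpha_i},
\]
and $p_\lambda$ has constant term $1$. Note that $wp_\lambda\sim p_\lambda$ for all $w\in W$.

\subsection{Type $A$}\label{sec:typeA}
In type $A_{n-1}$ we use partitions and the variables $x_1,\dots,x_n$, with $y_i=x_{i+1}/x_i$ and $a_i=\lambda_i-\lambda_{i+1}$. Suppose that $\lambda_n=0$. Then $P_\lambda(x_1,\dots,x_n;t)$ is homogeneous and is not divisible by any variable. So it is irreducible in $\C[x_1,\dots,x_n]$ if and only if $p_\lambda$ is irreducible in $\C[y_1,\dots,y_{n-1}]$.

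We need three standard formulas. First, for $a\geq1$,
\begin{equation}\label{eq:row}
P_{(a)}=\sum_{\mu\in\Z_{\geq0}^n,\ |\mu|=a}(1-t)^{\ell(\mu)-1}x^\mu,
\end{equation}
where $\ell(\mu)$ is the number of nonzero entries of $\mu$ \cite[III, (2.10)]{Mac95}. In particular, in rank one $p_{a\omega}$ is the polynomial
\begin{equation}\label{eq:rankone}
p_a(y)=1+(1-t)(y+\dots+y^{a-1})+y^a.
\end{equation}
We also set $p_0(y)=1$.

Second, the Pieri rule for columns \cite[III, (3.2)]{Mac95} gives, in three variables, the formula for $P_{(2,1)}$ in Example~\ref{ex:intro} and
\begin{equation}\label{eq:column}
P_{(a+1,1,0)}=e_2P_{(a)}-e_3P_{(a-1)}\qquad(a\geq2).
\end{equation}

Third, the Pieri rule for rows \cite[III, (5.7), (5.8)]{Mac95} gives, for $a,b\geq1$ and in $n\geq3$ variables,
\begin{equation}\label{eq:pieri}
P_{(a)}P_{(b^{n-1},0)}=\sum_{k=0}^{\min(a,b)}c_k\,P_{(a+b-k,\,b^{n-2},\,k)}.
\end{equation}
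Here $c_0=1$, and each $(1-t)c_k$ is a product of factors $1-t^j$ with $j\geq1$. Thus $c_1\neq0$ if $t$ is not a root of unity.

\subsection{Faces}
For $J\subset I$, let $\Phi_J$ and $W_J$ be the corresponding root subsystem and parabolic subgroup. Grade $\C[\Lambda]$ by
\[
\deg e^\mu=\Big\langle\mu,\sum_{i\notin J}\omega_i^\vee\Big\rangle,
\]
and let $f|_J$ be the homogeneous component of top degree of a nonzero element $f$. Then
\[
(fg)|_J=f|_J\,g|_J,\qquad (wf)|_J=w(f|_J)\quad\text{for }w\in W_J.
\]
If $f$ is a polynomial in the $y_i$ with constant term $1$, then $f|_J$ is obtained by setting $y_i=0$ for all $i\notin J$. We write $f|_i$ for $f|_{\{i\}}$.

\begin{lemma}\label{lem:face}
The polynomial $p_\lambda|_J$ is the polynomial $p$ attached to the root system $\Phi_J$ and the weight with coordinates $(a_j)_{j\in J}$. In particular, it is a product over the connected components of $J$.
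\end{lemma}

\begin{proof}
Degrees and top components extend multiplicatively to rational functions. For any root $\beta$, the function $(1-te^{-\beta})/(1-e^{-\beta})$ has degree at most $0$. Its top component is $1$ if $\beta$ is positive and not in $\Phi_J$, and it is the function itself if $\beta\in\Phi_J$.

The degree of $e^{w\lambda}$ is maximal exactly when $w\in W_JW_\lambda$, and $W_J$ permutes the positive roots outside $\Phi_J$. So the top components of the summands of \eqref{eq:def} of maximal degree are the summands of the same formula for $\Phi_J$. Their sum is nonzero, so it is the top component of $P_\lambda$.
\end{proof}

\begin{example}
For $\lambda=a\omega_1+b\omega_3$ in type $A_3$ we have $p_\lambda|_{\{1,3\}}=p_a(y_1)p_b(y_3)$, whereas $p_\lambda|_{\{1,2\}}$ is the dehomogenization of $P_{(a)}(x_1,x_2,x_3;t)$.
\end{example}

\begin{lemma}\label{lem:invariant}
Let $f$ be a polynomial in the $y_i$ with constant term $1$.
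\begin{enumerate}
\item If $s_if\sim f$ and $f|_i=1$, then $s_if=f$.
\item Suppose that $f$ is $W_J$-invariant and that the monomial $\prod_{i\in S}y_i$ occurs in $f$, where $S\subset I$. Then no connected component of $S$ is contained in $J$.
\item If $f$ is $W$-invariant, then $f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $s_if=uf$ with a unit $u$. Then $u=(uf)|_i=s_i(f|_i)=1$.

For (2), suppose that a component $C$ of $S$ lies in $J$. Then $\beta=\sum_{i\in C}\alpha_i$ is a root of $\Phi_J$, and it is orthogonal to $\alpha_j$ for $j\in S\setminus C$. The reflection in $\beta$ sends the given monomial to a monomial with negative exponents, which cannot occur in $f$.

For (3), note that the longest element of $W$ sends every nonconstant monomial in the $y_i$ to a monomial with a negative exponent.
\end{proof}

\section{From rank two to arbitrary rank}\label{sec:rank}

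We now state the result on which Theorem~\ref{thm:main} rests. Its proof is postponed to Section~\ref{sec:proof}.

\begin{theorem}\label{thm:ranktwo}
Suppose that $t\in\C$ is not an algebraic integer, and let $a,b\geq0$ be integers, not both zero. Then $P_{(a+b,b,0)}(x_1,x_2,x_3;t)$ is irreducible in $\C[x_1,x_2,x_3]$, unless $\{a,b\}=\{3,0\}$ and $2t^3-6t-5=0$.
\end{theorem}

In the rest of this section $\Phi$, $t$ and $\lambda$ are as in Theorem~\ref{thm:main}. Write $p_\lambda$ as a product of irreducible polynomials in the $y_i$, each with constant term $1$. We call these the \emph{factors} and count them with multiplicity. They remain irreducible in $\C[Q]$, and $W$ permutes them up to units.

\subsection{The factors are stable under the Weyl group}

\begin{lemma}\label{lem:factors}
The following statements hold.
\begin{enumerate}
\item For each $i\in\supp\lambda$ there is exactly one factor $f_i$ with $f_i|_i\neq1$. If $i,j\in\supp\lambda$ are adjacent, then $f_i=f_j$.
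\item We have $wf_i\sim f_i$ for all $w\in W$.
\item Every factor is one of the $f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in\supp\lambda$, and let $j$ be any neighbour of $i$. By Lemma~\ref{lem:face} and Theorem~\ref{thm:ranktwo}, the polynomial $p_\lambda|_{\{i,j\}}$ is irreducible. So exactly one factor has a nonconstant restriction to $\{i,j\}$, and this restriction is $p_\lambda|_{\{i,j\}}$. This proves (1).

For (2), fix $k\in I$ and let $f'$ be the factor with $f'\sim s_kf_i$. Suppose first that $k$ is equal or adjacent to $i$. Choose a neighbour $j$ of $i$ such that $k\in J=\{i,j\}$. Then $f'|_J\sim s_k(f_i|_J)$ is not a unit, so $f'=f_i$.

Otherwise let $J=\{i,k\}$. Since $p_\lambda|_J=p_{a_i}(y_i)p_{a_k}(y_k)$, every factor $f$ satisfies $f|_J=f|_i\,f|_k$. The reflection $s_k$ fixes $y_i$ and inverts $y_k$. Hence $f'|_i=f_i|_i\neq1$, and again $f'=f_i$.

For (3), let $g$ be the product of the remaining factors. By (2) we have $s_kg\sim g$ for all $k$. Also $g|_k=1$ for all $k$: this follows from (1) if $k\in\supp\lambda$, and from $p_\lambda|_k=1$ if not. Lemma~\ref{lem:invariant}(1) and (3) give $g=1$.
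\end{proof}

\subsection{There is only one factor}

\begin{proposition}\label{prop:root}
The polynomial $p_\lambda$ is irreducible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factors} we must show that all the $f_i$ coincide. The Dynkin diagram is connected, so it suffices to treat two vertices of $\supp\lambda$ joined by a path $J$ whose interior vertices are not in $\supp\lambda$. By Lemma~\ref{lem:factors}(1) we may assume that $J$ has $m\geq3$ vertices, which we label $1,\dots,m$ in order. Then $\Phi_J$ has type $A_m$, and $\lambda$ restricts to $a\omega_1+b\omega_m$ with $a,b\geq1$.

Suppose that $f_1\neq f_m$, and put
\[
F=f_1|_J,\qquad G=(p_\lambda/f_1)|_J.
\]
Both polynomials are stable under $W_J$ up to units. Moreover,
\begin{equation}\label{eq:FG}
F|_1=p_a(y_1),\quad F|_k=1\ \ (k>1),\qquad G|_m=p_b(y_m),\quad G|_k=1\ \ (k<m).
\end{equation}
By Lemma~\ref{lem:invariant}(1), $F$ is invariant under $s_2,\dots,s_m$. By Lemma~\ref{lem:invariant}(2), the only nonconstant squarefree monomials that can occur in $F$ are the $y_1y_2\cdots y_k$. These are permuted transitively by $s_2,\dots,s_m$, so they all have the same coefficient, namely the coefficient $A$ of $y$ in $p_a(y)$.

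In the same way, the only nonconstant squarefree monomials that can occur in $G$ are the $y_k\cdots y_m$. They all have the coefficient $B$ of $y$ in $p_b(y)$. So the coefficient of $y_1\cdots y_m$ in $FG=p_{a\omega_1+b\omega_m}$ is
\[
A+B+(m-1)AB.
\]

We have used only \eqref{eq:FG} and stability under $W_J$. The polynomials $p_{a\omega_1}$ and $p_{b\omega_m}$ of type $A_m$ also have these properties. Therefore $y_1\cdots y_m$ has the same coefficient in $p_{a\omega_1}p_{b\omega_m}$ as in $p_{a\omega_1+b\omega_m}$.

On the other hand, \eqref{eq:pieri} with $n=m+1$ reads
\[
p_{a\omega_1}p_{b\omega_m}=\sum_kc_k\,(y_1\cdots y_m)^k\,p_{(a-k)\omega_1+(b-k)\omega_m}.
\]
So the two coefficients differ by $c_1$. Since $t$ is not a root of unity, $c_1\neq0$, and we have reached a contradiction.
\end{proof}

\subsection{Passing to the weight lattice}
A complex number $t$ which is not an algebraic integer satisfies $|t|>1$ for some nonarchimedean absolute value on $\C$. If $t$ is algebraic, use a prime of $\Q(t)$ at which $t$ has a pole. If $t$ is transcendental, use the degree in $t$ on $\Q(t)$. In both cases, extend the absolute value to $\C$.

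\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about $P_\lambda(x_1,\dots,x_n;t)$ follows from Proposition~\ref{prop:root} and Section~\ref{sec:typeA}. The proposition also shows that $p_\lambda$ is irreducible in $\C[Q]$. We must show that it stays irreducible in $\C[\Lambda]$.

Choose $i\in\supp\lambda$. The polynomial $p_\lambda|_i=p_{a_i}(y_i)$ has a simple root $r$. This is clear if $a_i=1$. If $a_i\geq2$, the Newton polygon of \eqref{eq:rankone} shows that exactly one root, counted with multiplicity, has absolute value $|t|^{-1}$.

Since $i$ has a neighbour $j$ and $\langle\alpha_i,\alpha_j^\vee\rangle=-1$, the root $\alpha_i$ is primitive in $\Lambda$. Hence $y_i-r$ is irreducible in $\C[\Lambda]$, and it divides $p_\lambda|_i$ exactly once. So there is exactly one irreducible factor $h$ of $p_\lambda$ in $\C[\Lambda]$, up to units, such that $y_i-r$ divides $h|_i$.

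A character $\chi$ of $\Lambda/Q$ acts on $\C[\Lambda]$ by $e^\mu\mapsto\chi(\mu)e^\mu$. This action fixes $p_\lambda$ and $y_i$, and it commutes with $f\mapsto f|_i$. Therefore $\chi h\sim h$. As $\chi h$ and $h$ involve the same monomials, they are proportional. Thus the exponents of $h$ lie in a single coset of $Q$. After multiplying $h$ by a unit, both $h$ and $p_\lambda/h$ belong to $\C[Q]$, so $p_\lambda/h$ is a unit.
\end{proof}

\section{Macdonald polynomials and Hecke operators}\label{sec:consequences}

Throughout this section $\Phi$ is as in Theorem~\ref{thm:main}.

\subsection{Macdonald polynomials}
The Macdonald polynomial $P_\lambda(q,t)$ is the orbit sum of $\lambda$ plus a linear combination of orbit sums of dominant weights $\mu<\lambda$, with coefficients in $\Q(q,t)$. As rational functions of $q$ over $\Q(t)$, the coefficients are regular at $q=0$, and $P_\lambda(0,t)=P_\lambda(t)$; see \cite{Mac00}.

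\begin{corollary}\label{cor:mac}
Let $q,t\in\C$ be algebraically independent over $\Q$. Then $P_\lambda(q,t)$ is irreducible in $\C[\Lambda]$ for every dominant $\lambda\neq0$. Likewise, for $n\geq3$ and every nonzero partition $\lambda$ with $\lambda_n=0$, the polynomial $P_\lambda(x_1,\dots,x_n;q,t)$ is irreducible in $\C[x_1,\dots,x_n]$.
\end{corollary}

\begin{proof}
Choose a nonarchimedean absolute value on $\C$ which is trivial on $\Q(t)$ and satisfies $|q|<1$. Its residue field is an algebraically closed extension of $\Q(t)$. The reduction of $P_\lambda(q,t)$ is $P_\lambda(t)$. It is irreducible over the residue field by Theorem~\ref{thm:main}, because absolute irreducibility does not depend on the choice of an algebraically closed field.

Suppose that $P_\lambda(q,t)=fg$. Scale $f$ and $g$ so that the largest absolute value of a coefficient is $1$ in each. Their reductions then satisfy $\bar f\bar g=P_\lambda(t)$, so one of them, say $\bar g$, is a monomial.

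Write $N$ for the Newton polytope. We have $N(\bar f)\subset N(f)$ and $N(\bar g)\subset N(g)$, while both $N(\bar f)+N(\bar g)$ and $N(f)+N(g)$ equal the convex hull of $W\lambda$. Hence $N(g)=N(\bar g)$ is a point, and $g$ is a unit.

The same argument applies in $\C[x_1,\dots,x_n]$.
\end{proof}

\subsection{Hecke operators}
Let $F$ be a nonarchimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field of cardinality $\mathsf q$. Let $G$ be the split adjoint group of type $\Phi$, and put $K=G(\mathcal O)$. We identify the coweight lattice of $G$ with $\Lambda$.

The spherical Hecke algebra $\cH=\C[K\backslash G(F)/K]$ has a basis formed by the characteristic functions $T_\lambda$ of the double cosets $K\varpi^\lambda K$. The Satake transform is an isomorphism $\cH\to\C[\Lambda]^W$. By Macdonald's formula \cite{Mac71}, see also \cite{NR03}, it sends $T_\lambda$ to a nonzero multiple of $P_\lambda(\mathsf q^{-1})$.

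\begin{corollary}\label{cor:hecke}
For every dominant $\lambda\neq0$, the operator $T_\lambda$ generates a prime ideal of $\cH$. If $\lambda^1,\dots,\lambda^r$ and $\mu^1,\dots,\mu^s$ are nonzero dominant weights, and the products
\[
T_{\lambda^1}\cdots T_{\lambda^r}\qquad\text{and}\qquad T_{\mu^1}\cdots T_{\mu^s}
\]
are proportional, then the two lists of weights agree up to order.
\end{corollary}

\begin{proof}
The number $t=\mathsf q^{-1}$ satisfies the hypotheses of Theorem~\ref{thm:main}, so $P_\lambda(t)$ generates a prime ideal of $\C[\Lambda]$. The intersection of this ideal with $\C[\Lambda]^W$ is prime. It is generated by $P_\lambda(t)$, since a quotient of two invariants is invariant.

If $P_\lambda(t)\sim P_\mu(t)$, then the unit relating them is $W$-invariant, hence constant, and so $\lambda=\mu$. The second assertion now follows from unique factorization in $\C[\Lambda]$.
\end{proof}

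\begin{remark}\label{rem:open}
The statement of Theorem~\ref{thm:main} does not carry over unchanged to all root systems. In type $B_r$, every $W$-invariant Laurent polynomial with exponents in $(\frac12+\Z)^r$ is divisible by $\prod_i(x_i^{1/2}+x_i^{-1/2})$. Extending our method would require analogues of Theorem~\ref{thm:ranktwo} for $B_2$ and $G_2$. We also do not know the full list of reducible cases when $t$ is a nonzero algebraic integer.
\end{remark}

\section{Proof of Theorem~\ref{thm:ranktwo}}\label{sec:proof}

Put $\lambda=(a+b,b,0)$ and $P=P_\lambda(x_1,x_2,x_3;t)$. The substitution $x_i\mapsto x_i^{-1}$ exchanges $a$ and $b$, up to a monomial factor, so we may assume that $a\geq b$. In this section a \emph{factor} is an irreducible factor of $P$ in $\C[x_1,x_2,x_3]$, taken up to a scalar and counted with multiplicity. The factors are homogeneous, none of them is a variable, and $S_3$ permutes them.

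\subsection{Small weights}
Suppose that $a\leq2$ and $b\leq1$. For $(a,b)=(1,0)$ the polynomial $P$ is linear. For $(a,b)=(2,0)$ it is a quadratic form whose Gram matrix has eigenvalues $2-t$ and $(1+t)/2$, so it is nondegenerate and therefore irreducible. The two remaining polynomials are
\[
P_{(2,1,0)}=e_1e_2-(1+t+t^2)e_3,\qquad P_{(3,1,0)}=e_1^2e_2-(1+t)e_2^2-e_1e_3.
\]
Each is linear in $e_3$ with coprime coefficients, so it is irreducible in $\C[e_1,e_2,e_3]$.

Consider the product of the $S_3$-orbit of a factor. It is symmetric or alternating. If it were alternating, then the symmetric polynomial $P$ would be divisible by $\prod_{i<j}(x_i-x_j)^2$, which has degree $6$. So the product is symmetric and is proportional to $P$. In particular, the size of the orbit divides both $6$ and $\deg P$.

If the cubic is reducible, it is therefore the product of the three conjugates of a form $\alpha x_1+\beta(x_2+x_3)$. As $x_1^3$ does not occur in $P$, we have $\alpha\beta=0$. Then $P$ is proportional to $e_3$, which is false, or to $\prod_{i<j}(x_i+x_j)=e_1e_2-e_3$. The latter forces $t+t^2=0$, which is excluded.

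If the quartic is reducible, it is the product of two conjugate quadrics, each stable up to a scalar under cyclic permutations. As $x_1^4$ does not occur in $P$, one of the quadrics has no term $x_1^2$. Then it has no square terms at all, and neither does its conjugate. This contradicts the fact that $P$ has degree $3$ in $x_1$.

\subsection{Tropical curves}
Fix a nonarchimedean absolute value on $\C$ with $|t|>1$. Let $\kappa$ be its residue field, which may have positive characteristic, and put $\nu(c)=\log|c|/\log|t|$. Thus $\nu(t)=\nu(1\pm t)=1$.

For a nonzero homogeneous polynomial $f=\sum c_\mu x^\mu$ and a point $u\in\R^3$, put
\[
\phi_f(u)=\max_\mu\big(\nu(c_\mu)+\langle\mu,u\rangle\big).
\]
The \emph{tropical curve} $\cT(f)$ is the set of points where the maximum is attained at least twice. We regard it as a subset of the plane $\R^3/\R(1,1,1)$. For $u\in\Z^3$, the \emph{initial form} $\init_uf\in\kappa[z_1,z_2,z_3]$ is the reduction of $f(t^{u_1}z_1,t^{u_2}z_2,t^{u_3}z_3)$, scaled so that its largest coefficient has absolute value $1$. It is defined up to a scalar, and we write $\sim$ for equality up to scalars and monomials.

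We use the following standard facts; see \cite[Chapter 2 and Section 3.1]{MS15}.
\begin{itemize}
\item We have $\phi_{fg}=\phi_f+\phi_g$, $\init_u(fg)=\init_uf\cdot\init_ug$ and $\cT(fg)=\cT(f)\cup\cT(g)$. In particular, $\phi$ and $\init_u$ extend to rational functions.
\item If $\phi_g(u)<\phi_f(u)$, then $f+g$ has the same value of $\phi$ and the same initial form at $u$ as $f$.
\item Near a point $u$, the curve $\cT(f)$ consists of the outer normal rays to the sides of the polygon spanned by the exponents attaining the maximum. For $u\in\Z^3$ this is the Newton polygon of $\init_uf$. A segment is regarded as a polygon with two opposite sides.
\item Each side of the Newton polygon of $f$ gives an unbounded ray of $\cT(f)$ in the direction of its outer normal.
\end{itemize}

Let $\cA$ be the union of the nine lines $u_i-u_j=m$ with $i<j$ and $m\in\{-1,0,1\}$. Its triple points are the origin and the six points
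\[
U_i=\epsilon_i,\qquad V_i=-\epsilon_i\qquad(i=1,2,3),
\]
where $\epsilon_1,\epsilon_2,\epsilon_3$ is the standard basis. The line $u_i-u_j=1$ passes through $U_i$ and $V_j$. The triple points cut the nine lines into closed segments and rays, which we call \emph{arms}. Every arm has one of the six points $U_i,V_i$ as an endpoint.

\begin{lemma}\label{lem:arms}
If $\cT(g)\subset\cA$, then $\cT(g)$ is a union of arms. In particular, if $g$ is not a monomial, then $\cT(g)$ contains one of the points $U_i,V_i$.
\end{lemma}

\begin{proof}
At a point lying on at most two lines of $\cA$, the polygon spanned by the maximal exponents has sides in at most two directions. So it is a point, a segment or a parallelogram, and $\cT(g)$ is locally a union of full lines. Thus a piece of $\cT(g)$ continues straight on until it reaches a triple point.
\end{proof}

Below we write $\delta_{ij}=u_i-u_j$ and $s_+=\max(s,0)$, and $h_k$ denotes the complete homogeneous symmetric polynomial of degree $k$.

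\subsection{The case $a\geq b\geq2$}
Here $P=\sum_{w\in S_3}R_w$, where
\[
R_w=w\Bigg(x^\lambda\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigg).
\]
Lemmas~\ref{lem:curve} and~\ref{lem:key} use only that $a,b\geq2$.

\begin{lemma}\label{lem:curve}
For $u_1>u_2>u_3$ we have
\[
\phi_P(u)=\langle\lambda,u\rangle+\sum_{i<j}(1-\delta_{ij})_+.
\]
Consequently $\cT(P)\subset\cA$, and $\cT(P)$ contains the six segments $[U_i,V_j]$ with $i\neq j$.
\end{lemma}

\begin{proof}
For $i<j$, the value of $\phi$ on $(x_i-tx_j)/(x_i-x_j)$ is $(1-\delta_{ij})_+$, and its value on $(x_j-tx_i)/(x_j-x_i)$ is $1$. The second exceeds the first by at most $\delta_{ij}$. The sum of the $\delta_{ij}$ over the pairs whose order is reversed in $R_w$ is $\langle\rho-w\rho,u\rangle$, where $\rho=(2,1,0)$. Therefore
\[
\phi_{R_w}(u)-\phi_{R_{\mathrm{id}}}(u)\leq\big\langle w(\lambda-\rho)-(\lambda-\rho),u\big\rangle.
\]
The right-hand side is negative for $w\neq\mathrm{id}$, since $\lambda-\rho$ is strictly decreasing. Thus $\phi_P(u)=\phi_{R_{\mathrm{id}}}(u)$, which is the stated formula. The remaining assertions follow from the symmetry of $P$.
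\end{proof}

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:key}
Each of the points $U_i,V_i$ lies on the tropical curve of exactly one factor.
\end{lemma}

\begin{proof}
By permuting and inverting the variables, we need only consider $U_1=(1,0,0)$. The two terms $R_w$ in which $x_1$ has exponent $a+b$ add up to
\[
x_1^{a+b}\,\frac{(x_1-tx_2)(x_1-tx_3)}{(x_1-x_2)(x_1-x_3)}\,P_{(b)}(x_2,x_3).
\]
By \eqref{eq:row}, the value of $\phi$ on this function at $U_1$ is $a+b+1$. On the other four terms it is $b+2$ or $3$, which is smaller. Hence
\begin{equation}\label{eq:initU}
\init_{U_1}P\sim(z_1-z_2)(z_1-z_3)\,h_{b-2}(z_2,z_3).
\end{equation}
So we can write $P=fg$, where $f$ is a factor, $z_1-z_2$ divides $\init_{U_1}f$, and $\init_{U_1}g$ divides $(z_1-z_3)h_{b-2}(z_2,z_3)$ up to a monomial. We shall show that $\init_{U_1}g$ is a monomial, which proves the lemma.

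Let a superscript $*$ denote the substitution $x_1=tx_2$, and take initial forms of functions of $x_2,x_3$ at the point $(0,0)$. The substitution kills the three terms $R_w$ whose numerator contains $x_1-tx_2$. The term with monomial $x_2^{a+b}x_1^b$ becomes
\begin{multline*}
x_2^{a+b}(tx_2)^b\cdot(1+t)\cdot\frac{x_2-tx_3}{x_2-x_3}\cdot\frac{t(x_2-x_3)}{tx_2-x_3}\\
=t^{b+1}(1+t)\,x_2^{a+2b}\,\frac{x_2-tx_3}{tx_2-x_3}.
\end{multline*}
On this function $\phi$ takes the value $b+2$, and its initial form is a monomial. On the two remaining terms $\phi$ takes the value $3<b+2$. Thus $\init P^*$ is a monomial. Since $P^*=f^*g^*$, so is $\init g^*$.

Now $\init_{U_1}g$ does not vanish identically on $z_1=z_2$, so its restriction to $z_1=z_2$ is $\init g^*$. Neither $z_1-z_3$ nor any linear factor of $h_{b-2}(z_2,z_3)$ restricts to a monomial. Hence none of them divides $\init_{U_1}g$, and $\init_{U_1}g$ is a monomial.
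\end{proof}

By Lemmas~\ref{lem:arms} and~\ref{lem:curve}, each segment $[U_i,V_j]$ with $i\neq j$ lies on the tropical curve of some factor. These six segments form a hexagon, so Lemma~\ref{lem:key} gives the same factor at all six points. By Lemma~\ref{lem:arms}, the tropical curve of every factor contains one of these points. Therefore $P$ is irreducible.

\subsection{The case $a\geq3$ and $b\in\{0,1\}$}
We again begin by computing the tropical curve.

\begin{lemma}\label{lem:thin}
We have $\cT(P)\subset\cA$, and
\begin{align*}
\init_{U_1}P&\sim(z_1-z_2)(z_1-z_3)(z_2+z_3)^b,\\
\init_{V_3}P&\sim h_{a-2}(z_1,z_2)-z_3\,h_{a-3}(z_1,z_2).
\end{align*}
The last polynomial is irreducible over $\kappa$.
\end{lemma}

\begin{proof}
Let $b=0$ and $u_1\geq u_2\geq u_3$. By \eqref{eq:row}, the coefficient of $x^\mu$ has $\nu=\ell(\mu)-1$. Among the monomials involving one, two or three variables, the largest at $u$ are $x_1^a$, $x_1^{a-1}x_2$ and $x_1^{a-2}x_2x_3$, respectively. Hence
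\[
\phi_P(u)=au_1+(1-\delta_{12})_++(1-\delta_{13})_+,
\]
and so $\cT(P)\subset\cA$.

At $U_1$ the maximum is attained by $x_1^a$, $x_1^{a-1}x_2$, $x_1^{a-1}x_3$ and $x_1^{a-2}x_2x_3$. At $V_3$, represented by $(1,1,0)$, it is attained by the $x^\mu$ with $\mu_1,\mu_2\geq1$ and $\mu_3\leq1$. Since $(1-t)/t$ reduces to $-1$, we obtain the two initial forms.

Let $b=1$. Multiplying a monomial by $x_1$ does not decrease the number of variables it involves, so $\phi_{P_{(a-1)}}(u)+u_1\leq\phi_{P_{(a)}}(u)$. If $u_1\geq u_2\geq u_3$ and $u_1>u_3$, it follows that
\[
\phi_{e_3P_{(a-1)}}(u)\leq u_2+u_3+\phi_{P_{(a)}}(u)<\phi_{e_2P_{(a)}}(u).
\]
By \eqref{eq:column}, the polynomials $P$ and $e_2P_{(a)}$ have the same function $\phi$ and the same initial forms away from the origin. The claims follow, since $\cT(e_2)\subset\cA$, $\init_{U_1}e_2\sim z_2+z_3$ and $\init_{V_3}e_2\sim1$.

Finally, $h_{a-2}-z_3h_{a-3}$ is linear in $z_3$. Its coefficients are coprime, because $h_{a-2}=z_1h_{a-3}+z_2^{a-2}$ and $z_2$ does not divide $h_{a-3}$.
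\end{proof}

It follows that for each $k$ exactly one factor $f_k$ has $V_k\in\cT(f_k)$, and that $\deg f_k\geq a-2$. The group $S_3$ permutes $f_1,f_2,f_3$ as it permutes their indices. So they are either all equal or all distinct.

\begin{lemma}\label{lem:noother}
Every factor is one of $f_1,f_2,f_3$.
\end{lemma}

\begin{proof}
Let $g$ be the product of the other factors. Then $\cT(g)$ is a union of arms and contains none of the $V_k$.

Suppose that $\cT(g)$ contains an arm of the line $u_1-u_2=1$. This arm ends at $U_1$, so the Newton polygon of $\init_{U_1}g$ has a side parallel to $\epsilon_1-\epsilon_2$. By Lemma~\ref{lem:thin}, $z_1-z_2$ divides $\init_{U_1}g$. Then $\cT(g)$ contains the arms of this line on both sides of $U_1$, and so it contains $V_2$. This is a contradiction. By symmetry, $\cT(g)$ contains no arm of any line $u_i-u_j=1$. Hence it lies in the union of the three rays $\R_{\geq0}U_i$.

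Suppose that $g$ is not constant. Its Newton polygon is then a triangle with outer normals $U_1,U_2,U_3$. The terms on the side with normal $U_i$ form the leading coefficient of $g$ with respect to $x_i$. This divides the leading coefficient of $P$, which is $(x_j+x_k)^b$ with $\{i,j,k\}=\{1,2,3\}$. So $b=1$, the sides have lattice length one, and $g$ is proportional to $e_2$.

By \eqref{eq:column}, $e_2$ then divides $P_{(a-1)}$. This is false, as $e_2$ vanishes at $(1,0,0)$ and $P_{(a-1)}$ does not.
\end{proof}

If $f_1=f_2=f_3$, then $P$ is irreducible. Otherwise $P$ is proportional to $f_1f_2f_3$, and
\[
a+2b=3\deg f_1\geq3(a-2).
\]
Thus $a\leq b+3$ and $3$ divides $a+2b$. This leaves two cases. In both, $f_1$ is stable up to a scalar under the exchange of $x_2$ and $x_3$, and $f_2,f_3$ are its conjugates.

\medskip\noindent\textbf{Case $(a,b)=(3,0)$.}
The factor $f_1$ is linear. By Lemma~\ref{lem:thin} it involves all three variables, so we may take $f_1=x_1+c(x_2+x_3)$ with $c\neq0$. Then
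\begin{align*}
f_1f_2f_3&=c^2e_1^3+c(1-c)^2e_1e_2+(1-c)^3e_3,\\
P_{(3)}&=e_1^3-(2+t)e_1e_2+(1+t+t^2)e_3.
\end{align*}
These are proportional if and only if $(1-c)^2/c=-2-t$ and $(1-c)^3/c^2=1+t+t^2$. The first equation says that $t=-c-c^{-1}$, and the second then becomes $c^3=-2$. These conditions give $2t^3-6t-5=0$, which is the exception in the theorem. The computation also proves \eqref{eq:exception}.

\medskip\noindent\textbf{Case $(a,b)=(4,1)$.}
The factors are quadrics, and \eqref{eq:row} and \eqref{eq:column} give
\[
P=(x_2+x_3)\,x_1^5+(1-t)(x_2+x_3)^2\,x_1^4+\text{terms of lower degree in }x_1.
\]
The factors $f_2$ and $f_3$ have the same degree in $x_1$. So this degree is $2$, and $f_1$ has degree $1$ in $x_1$, with leading coefficient proportional to $x_2+x_3$. After scaling,
\[
f_1=\gamma x_1(x_2+x_3)+H,\qquad H=x_2^2+\beta x_2x_3+x_3^2.
\]
The coefficient of $x_1^4$ in $f_1f_2f_3$ is then
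\[
H+\gamma(\beta+\gamma)(x_2+x_3)^2.
\]
Comparison with $P$ shows that $H$ is a multiple of $(x_2+x_3)^2$. Hence $x_2+x_3$ divides $f_1$, which contradicts the irreducibility of $f_1$.

\medskip
This exhausts the cases and completes the proof of Theorem~\ref{thm:ranktwo}.\qed

\begin{thebibliography}{Mac00}

\bibitem[DZ09]{DZ09}
R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. \textbf{222} (2009), 1982--2003.

\bibitem[Gao01]{Gao01}
S.~Gao, \emph{Absolute irreducibility of polynomials via Newton polytopes}, J. Algebra \textbf{237} (2001), 501--520.

\bibitem[Mac71]{Mac71}
I.~G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publications of the Ramanujan Institute, no.~2, University of Madras, 1971.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

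\bibitem[Mac00]{Mac00}
I.~G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art.~B45a.

\bibitem[MS15]{MS15}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem[NR03]{NR03}
K.~Nelsen and A.~Ram, \emph{Kostka--Foulkes polynomials and Macdonald spherical functions}, Surveys in combinatorics 2003, London Math. Soc. Lecture Note Ser., vol.~307, Cambridge University Press, 2003, pp.~325--370.

\bibitem[Ost75]{Ost75}
A.~M. Ostrowski, \emph{On multiplication and factorization of polynomials, I}, Aequationes Math. \textbf{13} (1975), 201--228.

\bibitem[Raj04]{Raj04}
C.~S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

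\bibitem[Raj14]{Raj14}
C.~S. Rajan, \emph{On the irreducibility of irreducible characters of simple Lie algebras}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6443--6481.

\end{thebibliography}

\end{document}
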